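\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Insensitivity, local balance, and the converse of Kelly's theorem for multiclass queues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A queueing system is insensitive if its stationary queue length depends on the job size distributions only through their means. Kelly's symmetric queues and Whittle networks have this property. We ask whether they are the only such systems, assuming insensitivity only for the law of the total number of jobs at small loads. For disciplines that serve jobs according to their positions, we prove that insensitivity forces the class speeds to derive from a potential. It also forces symmetry whenever positions with the same positive speed are equally likely to receive a new job. Without this proviso the converse of Kelly's theorem is false, as we show by an explicit single-server example. For disciplines that serve jobs according to their attained service, with no continuity assumption on the speeds, we prove that Whittle networks are the only insensitive systems. The same holds when the speeds are Lipschitz functions of the remaining sizes. In these two families, processor sharing is therefore the only insensitive way to run a single server.
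\end{abstract}

\section{Introduction}
Queueing models are used to dimension telephone systems, computers, and data networks, where the mean size of a job is easy to measure and its distribution is not. For most service disciplines the stationary number of jobs depends on the whole distribution. For a few of them it depends on the mean alone, and these are called insensitive. The first example was the Erlang loss system \cite{sevastyanov}, followed by processor sharing and preemptive last-come-first-served \cite{bcmp}. A survey is given in \cite{taylor}.

Two constructions account for the standard examples. Kelly \cite{kelly76,kelly79} introduced symmetric queues, in which a new job takes each position with probability equal to the share of service given to that position. Their insensitivity for arbitrary size distributions was completed by Barbour \cite{barbour}, and it persists when the other jobs are shuffled at arrivals and departures \cite{bonaldtran}. In a Whittle network \cite{serfozo,zachary}, jobs of the same class share the service equally, and the speeds of the classes satisfy a cycle condition of Kolmogorov type. Balanced fairness \cite{bp03} is the best known instance. Both constructions rest on one local balance equation.

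The converse problem is to decide whether an insensitive system must be of this form. Several converses are known. Chandy, Howard, and Towsley \cite{cht} obtained symmetry from a product form for the detailed state. In the theory of generalized semi-Markov processes \cite{schassberger,whittle}, partial balance follows if the law of the entire discrete state is unchanged when individual lifetime distributions are varied. Bonald and Prouti\`ere \cite{bp02} proved that a processor-sharing network with an insensitive population vector is a Whittle network, and this is the result closest to ours. It takes for granted that jobs of one class are served equally and that speeds depend only on the numbers of jobs. None of these theorems says what follows from the insensitivity of the queue length itself, when all jobs of a class have one common size distribution and the discipline may treat them differently. To our knowledge this question has remained open, even for a single server.

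Here we answer it for three families of disciplines. The first consists of Kelly's positional disciplines, with any number of classes and state-dependent speeds. We show that insensitivity of the total number of jobs always implies the cycle condition. It also implies symmetry, unless the insertion rule distinguishes between positions with the same positive speed. This exception is real: we construct an insensitive single-server discipline that is not equivalent to any symmetric one.

In the second family, the speeds depend on the classes and the attained services of the jobs present, as in the foreground-background discipline \cite{nuyens}. In the third, they are Lipschitz functions of the remaining sizes. For both families we obtain a complete classification: the insensitive disciplines are exactly the Whittle networks. Thus the two structural assumptions of \cite{bp02} become conclusions, and only the total number of jobs has to be observed.

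The proofs use expansions in light traffic, a method developed by Reiman and Simon \cite{reiman}. We compare the system with a truncated one, read off the local balance equation for $n$ jobs from the term of order $n$, and build the potential one level at a time. We do not consider routing between queues or disciplines that use positions and attained services together, and we do not list all the exceptional positional disciplines.

Section 2 describes the models and recalls the sufficient condition for insensitivity. Section 3 presents the results and counterexamples for positional disciplines, and Section 4 treats the other two families. The proofs occupy Sections 5--7.

\section{Model and preliminary results}
There are $K$ classes of jobs. Jobs of class $k$ arrive in a Poisson process of rate $\lambda_k>0$, and their sizes have law $G_k$ on $(0,\infty)$. All arrival processes and sizes are independent. We write $\lambda=\sum_k\lambda_k$ and call $\rho_k=\lambda_k\int xG_k(\dd x)$ the \emph{load} of class $k$. The \emph{age} of a job is the amount of service it has received, and its \emph{speed} is the rate at which its age grows. A job leaves when its age reaches its size.

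Let $N=(N_1,\dots,N_K)$ be the vector of the numbers of jobs present. We call $N$ the \emph{population} and $|N|=\sum_kN_k$ the \emph{level}. For $p\in\mathbb{Z}_{\geq0}^K$ we write $p!=\prod_kp_k!$ and $\rho^p=\prod_k\rho_k^{p_k}$. The unit vectors are denoted by $e_k$, and $|\cdot|$ is the $\ell^1$ norm. We always assume that \emph{the total speed is bounded on each level and is at least $v>0$ whenever the system is not empty}.

\begin{definition}
In a \emph{positional discipline} with population $p$, the jobs of class $k$ occupy positions $(k,1),\dots,(k,p_k)$, and the job in position $(k,l)$ has speed $\gamma_{kl}(p)\geq0$. A job of class $k$ whose arrival brings the population to $p$ takes position $(k,l)$ with probability $\delta_{kl}(p)$. At an arrival or a departure, the other jobs are moved by a class-preserving bijection from their old positions to the available ones. This bijection may be random, with a law depending only on the type of event, the population, and the position of the arriving or departing job. The \emph{class speeds} are $\phi_k(p)=\sum_l\gamma_{kl}(p)$.
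\end{definition}

In Kelly's original model \cite{kelly79} the other jobs keep their relative order. In the next two definitions the jobs present are labelled by $1,\dots,n$, their classes form a list $c=(c_1,\dots,c_n)$, and the data of the discipline are required to commute with relabelling.

\begin{definition}
An \emph{age-based discipline} assigns to each list $c$ a Borel map $(t,a)\mapsto\Theta_t(a)$ from $\R_{\geq0}\times\R^n_{\geq0}$ to $\R^n_{\geq0}$, nondecreasing in $t$ in each coordinate, such that
\[
\Theta_{t+t'}=\Theta_t\circ\Theta_{t'},\qquad vt\leq|\Theta_t(a)-a|\leq C_nt.
\]
Between arrivals and departures, the vector of ages follows $\Theta$.
\end{definition}

For such a discipline we set $\gamma_i(a)=\limsup_{j\to\infty}j(\Theta_{1/j}(a)-a)_i$. This is a bounded Borel function, and every trajectory $a(t)=\Theta_t(a)$ satisfies $\dot a(t)=\gamma(a(t))$ for almost every $t$.

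\begin{definition}
A \emph{residual-based discipline} assigns to each list $c$ a bounded Lipschitz map $\gamma:\R^n_{\geq0}\to\R^n_{\geq0}$ with $|\gamma|\geq v$. Between arrivals and departures, the vector $r$ of remaining sizes satisfies $\dot r=-\gamma(r)$.
\end{definition}

In all three cases the workload is at most that of a single server of speed $v$. If $|\rho|<v$, the busy periods therefore have finite mean, and the system is regenerative with a stationary law $\pi$. By the renewal reward theorem,
\begin{equation}\label{renewal}
\frac{\pi(|N|=m)}{\pi(N=0)}=\lambda\,\E[\text{time spent at level $m$ in a busy period}],\qquad m\geq1.
\end{equation}

\begin{definition}
A discipline is \emph{insensitive} if, for $|\rho|<v$, the stationary law of $N$ is a function of $(\lambda_k,\rho_k)_{k\leq K}$. It is \emph{weakly insensitive} if there is $\rho_0\in(0,v]$ such that, for finitely supported $G_1,\dots,G_K$ and $|\rho|<\rho_0$, the stationary law of $|N|$ is a function of $(\lambda_k,\rho_k)_{k\leq K}$.
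\end{definition}

\begin{definition}
A positional discipline satisfies \emph{local balance} if there is a positive function $\Phi$ with $\Phi(0)=1$, called the \emph{potential}, such that
\begin{equation}\label{local}
\Phi(p)\gamma_{kl}(p)=\Phi(p-e_k)\delta_{kl}(p),\qquad 1\leq l\leq p_k.
\end{equation}
If moreover $\delta_{kl}(p)=1/p_k$, the system is called a \emph{Whittle network}.
\end{definition}

Equation \eqref{local} combines two conditions. The first is \emph{symmetry}, namely $\gamma_{kl}=\phi_k\delta_{kl}$. The second is
\begin{equation}\label{balance}
\phi_k(p)=\frac{\Phi(p-e_k)}{\Phi(p)},\qquad p_k\geq1.
\end{equation}
A potential satisfying \eqref{balance} exists exactly when these class speeds are positive and obey the \emph{cycle condition} $\phi_k(p)\phi_j(p-e_k)=\phi_j(p)\phi_k(p-e_j)$. In that case $1/\Phi(p)$ is the product of the speeds along any increasing lattice path from $0$ to $p$.

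Let $F_i=\{a\in\R^n_{\geq0}:a_i=0\}$, equipped with $(n-1)$-dimensional Lebesgue measure. If $u\in\R^n_{\geq0}$ is nonzero, almost every point of the orthant can be traced back along $u$ to exactly one face $F_i$ with $u_i>0$. Hence, for every Borel function $f\geq0$,
\begin{equation}\label{sweep}
\sum_{i=1}^nu_i\int_{F_i}\int_0^\infty f(a+tu)\,\dd t\,\dd a=\int_{\R^n_{\geq0}}f(a)\,\dd a.
\end{equation}

The system \emph{truncated at level $L$} is obtained by discarding the arrivals that find $L$ jobs present. The following result is classical \cite{kelly79,bonaldtran,zachary}. We include a proof, since the argument is needed again in Example \ref{ties}.

\begin{proposition}\label{classical}
Let $L\leq\infty$ and $|\rho|<v$, and suppose that \eqref{local} holds for $|p|\leq L$. Then the system truncated at level $L$ satisfies $\pi(N=p)=\pi(N=0)\Phi(p)\rho^p$ for $|p|\leq L$.
\end{proposition}

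\begin{proof}
We may assume $L\geq1$. Describe the state by the size $x$ and the age $a$ of the job in each position. On the states with population $p$, let $\mu$ be $\Phi(p)$ times the product, over the positions $(k,l)$, of the measures $\lambda_kG_k(\dd x)1_{\{0\leq a<x\}}\dd a$. Its mass is $\Phi(p)\rho^p$. The total mass is finite because $v\Phi(p)\leq\sum_{k:p_k\geq1}\Phi(p-e_k)$.

We compute the flow into the states with population $p$ under $\mu$, using that $\mu$ is invariant under rearrangements within classes. Arrivals enter through the face on which position $(k,l)$ has age zero, with density $\Phi(p-e_k)\delta_{kl}(p)=\Phi(p)\gamma_{kl}(p)$. If $|p|<L$, departures deliver the measure $\lambda\mu$, since $\Phi(p+e_k)\phi_k(p+e_k)=\Phi(p)$. Let $\eta$ be the sum of these flows. It is a finite measure.

Start the system from $\eta$ and stop it at the next event. For $0<|p|<L$, consider a state that is traced back to a face in time $t$. By \eqref{sweep}, the density of the occupation measure with respect to $\mu$ at this state is
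\[
e^{-\lambda t}+\int_0^t\lambda e^{-\lambda t'}\dd t'=1.
\]
The density is also $1$ at level $L$, where there is neither killing nor inflow from above, and at the empty state. So the occupation measure is $\mu$, and the state after the next event is again distributed as $\eta$. Thus $\eta$ is invariant for the chain observed at events. This chain reaches the empty state from every state, so its invariant law is unique, and $\mu$ is proportional to $\pi$.
\end{proof}

We say that an age-based discipline \emph{agrees with a Whittle network at level $n$} if, for each list of length $n$, we have $\Theta_t(a)=a+tu$ for all $t\geq0$ and almost every $a$ in each face $F_i$. Here $u$ is the vector of speeds in the Whittle network. By the semigroup property and \eqref{sweep}, the same then holds for almost every $a\in\R^n_{\geq0}$. The exceptional null sets play no role, as the next lemma shows.

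\begin{lemma}\label{null}
Suppose that an age-based discipline agrees with a Whittle network at all levels up to $L$. Start the truncated system empty, or with ages that are absolutely continuous given the sizes. Then it evolves almost surely as the truncated Whittle network, with or without further arrivals.
\end{lemma}

\begin{proof}
Condition on all classes and sizes. We claim that the age vector is absolutely continuous on a face after each arrival, and on the orthant after each departure. If this holds after one event, then the motion is almost surely linear until the next one. A departure projects the age vector along $u$ onto a hyperplane $\{a_i=x_i\}$. Before an arrival, the vector is translated by $tu$, where $t$ is an independent exponential time. Since all coordinates of $u$ are positive, the claim holds after the next event too.
\end{proof}

\section{Insensitivity for positional disciplines}
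Our first theorem is the converse of Proposition \ref{classical}. Its second part involves the following condition, which holds for every symmetric discipline:
\begin{equation}\label{neutral}
\gamma_{kl}(p)=\gamma_{kl'}(p)>0\quad\Longrightarrow\quad\delta_{kl}(p)=\delta_{kl'}(p).
\end{equation}

\begin{theorem}\label{main1}
Consider a positional discipline.\\
(a) If it is weakly insensitive, then its class speeds satisfy \eqref{balance} for some potential $\Phi$.\\
(b) If it satisfies \eqref{neutral}, then weak insensitivity, insensitivity, and local balance are equivalent.
\end{theorem}

\begin{proof}
See Section \ref{proof1}.
\end{proof}

Condition \eqref{neutral} is void when the positive speeds are distinct, and for one class \eqref{balance} can always be solved for $\Phi$. This gives the following statement for a single queue.

\begin{corollary}
Consider a positional discipline with one class in which, at each level, the nonzero speeds are distinct. Its queue length is insensitive if and only if it is symmetric.
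\end{corollary}

Processor sharing is insensitive whatever insertion rule is attached to it, but this is only a relabelling of a symmetric discipline. Call two disciplines \emph{equivalent} if, for every sequence of arrival times and sizes, the speeds given to the jobs have the same joint law as functions of time. One might expect every insensitive positional discipline to be equivalent to a symmetric one. This is not so.

\begin{example}\label{ties}
Take one class and a server of speed one, and let the other jobs keep their relative order at each event. At level three, set
\[
\gamma=\left(\tfrac13,\tfrac13,\tfrac13\right),\qquad\delta=(0,1,0).
\]
At every other level, set $\gamma=\delta=(1,0,\dots,0)$.

We first show that this discipline is insensitive. Let $\mu_n$ be the $n$-fold product of $\lambda G(\dd x)1_{\{0\leq a<x\}}\dd a$, and define
\[
\mu'_n=\mu_n\quad(n\leq2),\qquad
\mu'_3=3\cdot1_{\{a_2<\min(a_1,a_3)\}}\mu_3,\qquad
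\mu'_n=\mu_{n-3}\otimes\mu'_3\quad(n\geq4).
\]
As in the proof of Proposition \ref{classical}, it suffices to check two facts for each level $n$: the arrivals, transported at the speeds of that level, sweep out $\mu'_n$, and the departures from level $n+1$ deliver $\lambda\mu'_n$. Only the transitions between levels two and three need comment. Arrivals enter level three through the face $\{a_2=0\}$ with density $1$. They move with velocity $(\frac13,\frac13,\frac13)$, so they sweep out $\mu'_3$.

Now let $(b_1,b_2)$ be the ordered ages left behind by a departure from level three, and let $X$ have law $G$. The departures from positions $1$, $2$, and $3$ have respective densities
\[
1_{\{b_1<b_2\}}\mathbb{P}(X>b_1),\qquad
\mathbb{P}(X<\min(b_1,b_2)),\qquad
1_{\{b_2<b_1\}}\mathbb{P}(X>b_2)
\]
with respect to $\lambda\mu_2$. Their sum is $1$ almost everywhere. Hence $\mu'$ is stationary. Since $\mu'_n$ has mass $\rho^n$, we obtain $\pi(N=n)=(1-\rho)\rho^n$ for every $G$ with $\rho<1$.

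We next show that no symmetric discipline is equivalent to this one, whatever its rearrangement rule. Let jobs $A,B,C$ arrive in this order before any departure. They are then served equally and listed as $(B,C,A)$. Any one of them can be made to leave first by a choice of sizes. The job served next is $B$ if $A$ or $C$ leaves, and it is $C$ if $B$ leaves.

In an equivalent positional discipline, fix an arrangement of $A,B,C$ that has positive probability. A departure from each of the three positions must then select one of the other two for service with probability one. Among these three selections, the position of $B$ occurs twice, that of $C$ once, and that of $A$ never. The rearrangement rule therefore determines the position of $C$. In a symmetric discipline, however, $C$ takes each position with probability $\frac13$.
\end{example}

The next example shows that the law of $|N|$ cannot be replaced by its mean in Theorem \ref{main1}.

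\begin{example}
Take one class, served in order of arrival by a server whose speed is $n$ at level $n$. In the stationary state the mean speed equals the load, so $\E N=\rho$ for every $G$. The discipline satisfies \eqref{neutral} and is not symmetric. By Theorem \ref{main1}, it is not weakly insensitive.
\end{example}

\section{Insensitivity for age-based and residual-based disciplines}
A positional discipline has finitely many parameters at each level, whereas the other two families are described by vector fields. Nevertheless, the law of the total number of jobs is enough to force these vector fields to be constant and to derive from a potential.

\begin{theorem}\label{main2}
For an age-based discipline, the following are equivalent:\\
(a) It is weakly insensitive.\\
(b) It is insensitive.\\
(c) There is a Whittle network with which it agrees at every level.
\end{theorem}

\begin{proof}
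See Section \ref{proof2}.
\end{proof}

\begin{theorem}\label{main3}
For a residual-based discipline, the following are equivalent:\\
(a) It is weakly insensitive.\\
(b) It is insensitive.\\
(c) Its speeds are those of a Whittle network.
\end{theorem}

\begin{proof}
See Section \ref{proof3}.
\end{proof}

In a bandwidth-sharing network, the vector of class speeds is confined to the unit ball of a norm, and it has norm one when some resource is saturated. Bonald and Prouti\`ere \cite{bp03} showed that balanced fairness is the only insensitive allocation with this property among those that depend on the population alone. Knowing the ages or the remaining sizes does not produce another one.

\begin{corollary}\label{fair}
Let $\|\cdot\|$ be a norm on $\R^K$. Consider an age-based or residual-based discipline for which the vector of total speeds of the classes has norm one in almost every nonempty state. It is insensitive if and only if it is balanced fairness, that is, it agrees with the Whittle network defined by
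\[
\Phi(p)=\big\|(\Phi(p-e_1),\dots,\Phi(p-e_K))\big\|,\qquad p\neq0,
\]
where $\Phi$ vanishes outside $\mathbb{Z}^K_{\geq0}$. For a single server of speed one, the only insensitive discipline in either family is processor sharing.
\end{corollary}

\begin{proof}
Apply Theorems \ref{main2} and \ref{main3} and take norms in \eqref{balance}. For the $\ell^1$ norm the recursion gives $\Phi(p)=|p|!/p!$, so that every job has speed $1/|p|$.
\end{proof}

\begin{example}
Let a single server divide its capacity in proportion to the weights $g_{c_i}(a_i)$, where $g_1,\dots,g_K$ are Lipschitz, bounded, and bounded away from zero. Corollary \ref{fair}, applied to states with two jobs, shows that the queue length is insensitive only if all the $g_k$ equal one and the same constant. The same is true if the weights are functions of the remaining sizes.
\end{example}

\section{Proof of Theorem \ref{main1}}\label{proof1}
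We begin with two lemmas that apply to all three families. A discipline is called \emph{balanced below level $n$} if there is a potential $\Phi$ on $\{|p|<n\}$ for which the following holds at all levels less than $n$: equation \eqref{local} in the positional case, agreement with the Whittle network in the age-based case, and equality with the Whittle speeds in the residual-based case. Every discipline is balanced below level $1$.

Fix $n$ jobs, labelled by $I=\{1,\dots,n\}$, with class list $c$, population $p$, and sizes $x=(x_1,\dots,x_n)$. Let them arrive at an empty system, with no other arrivals. The \emph{filling measure} is obtained by summing over the $n!$ orders of arrival, integrating the $n-1$ interarrival times against Lebesgue measure, averaging over the random choices of the discipline, and keeping only the outcomes in which no job leaves before the last one arrives.

For $1\leq m\leq n$, let $\tau_m^+$ be the time spent at level $m$ after the last arrival. Let $\tau_m^-$ be the corresponding time if that arrival is discarded. We define $D_m(c,x)$ as the integral of $\tau_m^+-\tau_m^-$ against the filling measure. It is symmetric in the pairs $(c_i,x_i)$. Since the system is nonempty for a time of at most $|x|/v$, we have
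\begin{equation}\label{bound}
|D_m(c,x)|\leq n!\,(|x|/v)^n.
\end{equation}

\begin{lemma}\label{light}
Let a discipline be weakly insensitive. Suppose that $m=n$, or that the discipline is balanced below level $n$. Then there is a constant $\kappa_m=\kappa_m(p)$ such that
\[
D_m(c,x)=\kappa_m\,x_1\cdots x_n,\qquad x\in\R^n_{>0}.
\]
Moreover $\kappa_n>0$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of pairs (class, size) in which every class occurs, and let $b$ be its largest size. Given positive weights $\Lambda(z)$, let jobs of type $z\in Z$ arrive at rate $\varepsilon\Lambda(z)$. Write $O(\varepsilon)$ for the ratio \eqref{renewal}, and $O'(\varepsilon)$ for the same ratio in the system truncated at level $n-1$. We claim that, as $\varepsilon\to0$,
\begin{equation}\label{expansion}
\frac{n!}{\varepsilon^n}\big(O(\varepsilon)-O'(\varepsilon)\big)\longrightarrow
Q(\Lambda):=\sum_{z\in Z^n}D_m(z)\Lambda(z_1)\cdots\Lambda(z_n).
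\end{equation}

Feed both systems with the same arrivals, the first at time zero, and use the same random choices until a job is discarded. Let $\Delta$ be the difference of the times that they spend at level $m$ in their first busy periods. Then $O(\varepsilon)-O'(\varepsilon)=\varepsilon|\Lambda|\,\E\Delta$. Let $\Delta'$ be the same difference when all arrivals after the $n$th are deleted.

Consider a single server that needs time $b/v$ for each job, and let $J$ be the number of jobs in its first busy period. All the busy periods above end by time $Jb/v$. Hence $|\Delta|,|\Delta'|\leq Jb/v$, and $\Delta=\Delta'$ on $\{J\leq n\}$. With $\alpha=\varepsilon|\Lambda|b/v$, the variable $J$ has the Borel distribution
\[
\mathbb{P}(J=j)=\frac{(\alpha j)^{j-1}e^{-\alpha j}}{j!}\leq e^j\alpha^{j-1}.
\]
Therefore $|\E\Delta-\E\Delta'|\leq C\varepsilon^n$ for small $\varepsilon$. The variable $\Delta'$ vanishes unless the $n$th job finds the first $n-1$ present. On that event the interarrival times are bounded by $nb/v$, so their joint density divided by $(\varepsilon|\Lambda|)^{n-1}$ tends to $1$ uniformly. Summing over the types of the $n$ jobs gives \eqref{expansion}.

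For small $\varepsilon$, the ratio $O(\varepsilon)$ depends on $\Lambda$ only through its mass and its first moment in each class. The same holds for $O'(\varepsilon)$: it vanishes if $m=n$, and otherwise Proposition \ref{classical} and Lemma \ref{null} apply. So $Q$ has this property as well. Let $\chi$ be a signed measure on $Z$ with zero mass and zero first moment in each class. The derivative of the polynomial $Q$ in the direction $\chi$ vanishes for all positive $\Lambda$, and hence identically. Since $D_m$ is symmetric, comparing coefficients gives
\[
\sum_{z_1}\chi(z_1)D_m(z_1,z_2,\dots,z_n)=0\qquad\text{for all }z_2,\dots,z_n\in Z.
\]
The set $Z$ is arbitrary. Taking $\chi$ supported on three sizes of one class, we see that $D_m(c,x)$ is affine in $x_1$, and likewise in each $x_i$. It is thus a multi-affine polynomial in $x$. By \eqref{bound} with $x\to0$, it has no terms of degree less than $n$. Finally, $\tau_n^-=0$ and the speeds are bounded, so $D_n>0$.
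\end{proof}

\begin{lemma}\label{entrance}
Let a discipline be balanced below level $n$, and consider the part of the filling measure in which job $i$ arrives last. Just before this arrival, the ages of the other jobs have constant density
\begin{equation}\label{weights}
w_i=(p-e_{c_i})!\,\Phi(p-e_{c_i})
\end{equation}
on $\prod_{j\neq i}[0,x_j)$. In the positional case, each arrangement of these jobs has density $\Phi(p-e_{c_i})$.
\end{lemma}

\begin{proof}
We may regard a Whittle network as a positional discipline, because all the entrance measures that occur below are absolutely continuous on the faces. We use induction on the number of jobs already present, the case of no jobs being trivial. Fix an arrangement of a set of jobs with population $q$, where $|q|<n$. By the induction hypothesis, it is entered through the face on which position $(k,l)$ has age zero with density $\Phi(q-e_k)\delta_{kl}(q)=\Phi(q)\gamma_{kl}(q)$. Here we used that a random bijection preserves the uniform measure on arrangements. Integrating over the next interarrival time and applying \eqref{sweep} gives the density $\Phi(q)$. Since ages do not decrease, the absence of departures only restricts this measure to the box.
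\end{proof}

Positional and age-based disciplines do not see the sizes. For them, give all $n$ jobs infinite size, and let $\omega_c$ be the occupation measure of the age vector after the last arrival, under the filling measure. Then $D_n(c,x)=\omega_c(\prod_i[0,x_i))$. For a weakly insensitive discipline, Lemma \ref{light} thus gives
\begin{equation}\label{uniform}
\omega_c(\dd a)=\kappa_n\,\dd a,\qquad
\widehat\omega_c(s):=\int e^{-s\cdot a}\omega_c(\dd a)=\frac{\kappa_n}{s_1\cdots s_n},\quad s\in\R^n_{>0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Define $\Phi(p)=\kappa_{|p|}(p)/p!$ and $\Phi(0)=1$. Take $s_i=t_{c_i}$ with $t\in\R^K_{>0}$. After the last arrival, $s\cdot a$ grows at the constant rate $\sum_kt_k\phi_k(p)$, whatever the arrangement. Just before that arrival, the ages of the other jobs are distributed according to their own occupation measure. Hence \eqref{uniform} gives
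\[
\frac{p!\,\Phi(p)}{t^p}\sum_kt_k\phi_k(p)=\sum_{k:p_k\geq1}p_k\,\frac{(p-e_k)!\,\Phi(p-e_k)}{t^{p-e_k}}.
\]
Multiplying by $t^p/p!$ and comparing the coefficients of $t_k$, we obtain \eqref{balance}.

(b) By Proposition \ref{classical}, it remains to derive \eqref{local} from weak insensitivity. At level $1$ it follows from (a). Suppose that it holds below level $n\geq2$, and let $|p|=n$. Identify the $n$ positions with the labels in $I$ in a class-preserving way. For $i=(k,l)$, put
\[
\gamma_i=\gamma_{kl}(p),\qquad\beta_i=\Phi(p-e_k)\delta_{kl}(p).
\]
An arrangement is a class-preserving permutation $\sigma$ of $I$, with job $\sigma(i)$ in position $i$. By Lemma \ref{entrance}, it is entered through the face $F_{\sigma(i)}$ with density $\beta_i$. Computing $\widehat\omega_c$ from this description and using \eqref{uniform}, we find
\begin{equation}\label{poles}
\sum_\sigma\frac{\sum_i\beta_is_{\sigma(i)}}{\sum_i\gamma_is_{\sigma(i)}}=\kappa_n.
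\end{equation}
This is an identity of rational functions of $s$.

All the denominators have the same positive sum of coefficients, so two of them are proportional only if they are equal. The denominator equals $\gamma\cdot s$ exactly when $\sigma$ lies in the group $H$ of permutations preserving both class and speed. The corresponding numerators add up to $|H|\,\bar\beta\cdot s$, where $\bar\beta_i$ is the average of $\beta$ over the $H$-orbit of $i$. Multiply \eqref{poles} by $\gamma\cdot s$ and evaluate at a point of the hyperplane $\{\gamma\cdot s=0\}$ at which no other denominator vanishes. Such points are dense in the hyperplane, and at each of them $\bar\beta\cdot s=0$. Hence $\bar\beta$ is a multiple of $\gamma$. Summing over the positions of one class and using (a), we get $\bar\beta=\Phi(p)\gamma$.

On an orbit of speed zero, this forces $\beta=0$, since $\beta\geq0$. On an orbit of positive speed, $\beta$ is constant by \eqref{neutral}. Thus $\beta=\Phi(p)\gamma$, which is \eqref{local} at level $n$.
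\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}
At level $n$ there are $n$ unknown speed functions, and \eqref{uniform} alone does not determine them. The missing equations come from the lower levels, and they involve the following Markov chain.

Let $I=\{1,\dots,n\}$ with $n\geq2$. Suppose that a number $u_j(A)>0$ is given for each proper subset $A\subset I$ and each $j\in A$. For $s\in\R^n_{>0}$, consider the chain that jumps from $A$ to $A\setminus\{j\}$ at rate $s_ju_j(A)$. Let $T_m(A;s)$ be the expected time that it spends in sets with $m$ elements when it starts from $A$. This is a rational function of $s$. We study the $n$ linear equations
\begin{equation}\label{system}
\sum_{i=1}^ny_i=0,\qquad
\sum_{i=1}^ny_i\,T_m(I\setminus\{i\};s)=\kappa_m,\quad1\leq m\leq n-1.
\end{equation}

\begin{lemma}\label{death}
(a) The determinant of \eqref{system} is nonzero for $s$ in a dense subset of $\R^n_{>0}$.\\
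(b) Suppose that $\kappa_1,\dots,\kappa_{n-1}$ and $C$ do not depend on $s$, and that for every $s$ the system \eqref{system} has a solution with $|y_i|\leq Cs_i$ for all $i$. Then $\kappa_1=\dots=\kappa_{n-1}=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all choices of the numbers $u_j(A)$. For $n=2$ the system reduces to
\[
y_2=-y_1,\qquad y_1\left(\frac1{s_2u_2(\{2\})}-\frac1{s_1u_1(\{1\})}\right)=\kappa_1.
\]
The bracket vanishes exactly on a ray in $\R^2_{>0}$. This proves both assertions.

Let $n\geq3$. If $s_1\to\infty$ with the other coordinates fixed, then the element $1$ is removed first and in vanishing time, with probability tending to one. Thus
\begin{equation}\label{fast}
T_m(I\setminus\{i\};s)\longrightarrow T_m(I\setminus\{1,i\};s),\qquad i\neq1,
\end{equation}
where the limit is zero for $m=n-1$. The column $i=1$ does not depend on $s_1$. Expanding along the row $m=n-1$, we see that the determinant tends, up to sign, to $T_{n-1}(I\setminus\{1\};s)$ times the determinant for $I\setminus\{1\}$. So it is a nonzero rational function, which proves (a).

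For (b), first let $s_n\to0$ with the other coordinates fixed. Then $y_n\to0$, while $T_m(I\setminus\{n\};s)$ does not change. In the sets with at least two elements, the total jump rate stays bounded away from zero. Hence, for $m\geq2$ and $i\neq n$,
\[
T_m(I\setminus\{i\};s)\longrightarrow T'_{m-1}(I\setminus\{i,n\};s),
\]
where $T'$ refers to the chain on subsets of $I\setminus\{n\}$ with $u'_j(A)=u_j(A\cup\{n\})$. Along a subsequence, $(y_1,\dots,y_{n-1})$ converges. The limit obeys the same bounds and solves the system for $T'$ with right-hand sides $\kappa_2,\dots,\kappa_{n-1}$. As $s_1,\dots,s_{n-1}$ are arbitrary, the induction hypothesis shows that these constants vanish.

Next let $s_1\to\infty$ with the other coordinates fixed. The numbers $y_2,\dots,y_n$ are bounded, and so is $y_1$ by the first equation. Pass to a convergent subsequence. By \eqref{fast}, the equation with $m=n-1$ becomes $y_1T_{n-1}(I\setminus\{1\};s)=\kappa_{n-1}=0$. Thus $y_1=0$ in the limit. The other equations become the system for $I\setminus\{1\}$ with right-hand sides $\kappa_1,\dots,\kappa_{n-2}$. The induction hypothesis now gives $\kappa_1=0$.
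\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{null} and Proposition \ref{classical} show that (c) implies (b), and (b) clearly implies (a). Assume (a), and suppose that the discipline is balanced below level $n$. We prove that it is balanced below level $n+1$, with an extension of the same potential.

Fix a list $c$ of length $n$ with population $p$. By Lemma \ref{entrance}, the ages just after the last arrival are distributed according to the measure $\nu$ with density $w_i$ on $F_i$. Equation \eqref{uniform} states that, for every Borel function $f\geq0$,
\begin{equation}\label{occupation}
\int\nu(\dd a)\int_0^\infty f(\Theta_t(a))\,\dd t=\kappa_n\int_{\R^n_{\geq0}}f(a)\,\dd a.
\end{equation}
For $s\in\R^n_{>0}$, put $S=s_1\cdots s_n$ and
\[
g_i(s)=S\int_{\R^n_{\geq0}}\gamma_i(a)e^{-s\cdot a}\,\dd a,\qquad
y_i(s)=s_i\big(\kappa_ng_i(s)-w_i\big).
\]
Since $\gamma_i$ is bounded, we have $|y_i(s)|\leq Cs_i$.

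Give the jobs independent exponential sizes with rates $s_1,\dots,s_n$. Along a trajectory $a(t)=\Theta_t(a)$, the probability that all jobs are present up to time $t$ and that job $i$ leaves during $\dd t$ is $s_i\gamma_i(a(t))e^{-s\cdot a(t)}\dd t$. Simultaneous departures have probability zero. We integrate against $\nu$ and use \eqref{occupation}. On the event that job $i$ leaves first, the age vector at that moment is then distributed as
\begin{equation}\label{exit}
\kappa_ns_i\gamma_i(a)e^{-s\cdot a}\,\dd a,
\end{equation}
a measure of mass $\kappa_ns_ig_i(s)/S$. Some job must leave, because the total speed is at least $v$. These masses therefore add up to $\int e^{-s\cdot a}\nu(\dd a)=\sum_iw_is_i/S$. In other words, $\sum_iy_i(s)=0$. If $n=1$, this already says that $y_1=0$.

Let $n\geq2$. The measure \eqref{exit} is absolutely continuous, and given the ages, the remaining sizes of the other jobs are independent exponentials. By Lemma \ref{null}, these jobs are served as in the Whittle network until the system is empty. So the set of jobs present follows the chain of Lemma \ref{death}, where $u_j(A)$ is the Whittle speed of job $j$ when the jobs in $A$ are present. The same chain describes $\tau_m^-$, for which the set $I\setminus\{i\}$ has initial mass $w_is_i/S$. Integrating the identity of Lemma \ref{light} against $Se^{-s\cdot x}\dd x$, which is permitted by \eqref{bound}, we obtain
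\[
\sum_{i=1}^n\frac{\kappa_ns_ig_i(s)-w_is_i}{S}\,T_m(I\setminus\{i\};s)=\frac{\kappa_m}{S},\qquad1\leq m\leq n-1.
\]
Thus $y(s)$ solves \eqref{system} for every $s$. By Lemma \ref{death}(b), the system is homogeneous. By Lemma \ref{death}(a) and continuity, $y(s)=0$ for all $s$.

For every $n\geq1$ we have now shown that $g_i(s)=w_i/\kappa_n$. Define $\Phi(p)=\kappa_n/p!$. The uniqueness of Laplace transforms and \eqref{weights} give
\[
\gamma_i(a)=\frac{w_i}{\kappa_n}=\frac{\Phi(p-e_{c_i})}{p_{c_i}\Phi(p)}=:u_i\qquad\text{for almost every }a.
\]
These are the Whittle speeds. By \eqref{occupation}, $\nu$-almost every trajectory spends zero time in the exceptional set. Trajectories are Lipschitz, so $\Theta_t(a)=a+tu$ for all $t$ and $\nu$-almost every $a$. Since each $w_i$ is positive, the discipline agrees with the Whittle network at level $n$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{proof3}
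\begin{proof}[Proof of Theorem \ref{main3}]
As before, only the implication from (a) to (c) needs proof. Suppose that the discipline is balanced below level $n$, and fix a list $c$ of length $n$ with population $p$. Set $\Phi(p)=\kappa_n/p!$ and $u_i=w_i/\kappa_n$. We must show that $\gamma\equiv u$.

For $r\in\R^n_{>0}$, let $\tau_m(r)$ be the time spent at level $m$ when the system starts with remaining sizes $r$ and receives no arrivals. Let $\tau^*_m(r)$ be the same time when the speeds at level $n$ are replaced by $u$. Both are at most linear in $|r|$. For a Borel function $f$ of at most linear growth, define
\[
(\mathcal{A}f)(x)=\sum_{i=1}^nw_i\int_{\prod_{j\neq i}(0,x_j)}f(r)\big|_{r_i=x_i}\prod_{j\neq i}\dd r_j.
\]
The Laplace transform of $\mathcal{A}f$ is that of $f$ multiplied by $(\sum_iw_is_i)/(s_1\cdots s_n)$. Hence $\mathcal{A}f=0$ implies that $f=0$ almost everywhere.

By Lemmas \ref{light} and \ref{entrance},
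\[
\mathcal{A}\tau_m-R_m=\kappa_m\,x_1\cdots x_n,
\]
where $R_m(x)$ is the integral of $\tau_m^-$ against the filling measure, and $R_n=0$. Now consider points that enter the box $\prod_i(0,x_i)$ through the faces $\{r_i=x_i\}$ with densities $w_i=\kappa_nu_i$ and move with velocity $-u$. By \eqref{sweep}, they fill the box with density $\kappa_n$ and leave through the faces $\{r_i=0\}$ with densities $w_i$. Therefore
\[
\mathcal{A}\tau^*_n=\kappa_n\,x_1\cdots x_n,\qquad\mathcal{A}\tau^*_m=R_m\quad(m<n).
\]
Since $\mathcal{A}$ is injective, we conclude that, almost everywhere,
\begin{equation}\label{times}
\tau_n=\tau^*_n,\qquad\tau_m=\tau^*_m+\frac{\kappa_m}{\kappa_n}\tau^*_n\quad(m<n).
\end{equation}

For each order of the jobs, let $U$ be the open cone of those $r$ for which the starred system completes them strictly in that order. These cones are nonempty and their union is dense in $\R^n_{>0}$. On $U$, the vector $r$ is the sum over $m$ of $\tau_m^*(r)$ times a fixed speed vector, and these $n$ speed vectors form a triangular basis. Thus $r\mapsto(\tau^*_1,\dots,\tau^*_n)$ is linear and invertible on $U$. By \eqref{times}, there is an invertible matrix $L_U$ such that $(\tau_1,\dots,\tau_n)=L_Ur$ almost everywhere on $U$. Its last row represents $r_i/u_i$, where $i$ is the first job in the order.

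Along a solution of $\dot r=-\gamma(r)$ at level $n$, the function $\tau_n$ decreases at unit rate and the other $\tau_m$ are constant. The flow is locally bi-Lipschitz, so it preserves null sets. It follows that $L_Ur(t)=L_Ur(0)-te_n$ for small $t$, first for almost every starting point in $U$, and then for all of them by continuity. Differentiating gives $L_U\gamma(r)=e_n$. Hence $\gamma$ is constant on $U$, and $\gamma_i=u_i$ there.

The continuous map $\gamma$ thus takes finitely many values on a dense subset of the orthant, so it is constant. Every job comes first in some order, and therefore $\gamma\equiv u$. This completes the induction.
\end{proof}

\end{document}
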